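\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}

\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcN{\mathcal{N}}
\def\msG{\mathscr{G}}
\def\USC{\mathcal{USC}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cp}{cap}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of uniqueness and convergence on $\USC$'s]{A short proof of uniqueness and convergence of resistance forms on unconstrained Sierpinski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cao and Qiu that a self-similar $D_4$-symmetric resistance form on an unconstrained Sierpinski carpet is unique up to a constant factor. The form is compared directly with sums of squared oscillations over cells, so neither a trace theorem nor a heat kernel estimate is needed. The same comparison proves, without energy measures, their criterion for the convergence of resistance metrics and diffusions on converging carpets.
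\end{abstract}

\maketitle

\section{Introduction}
Diffusions on the Sierpinski carpet were constructed by Barlow and Bass \cite{BB} and by Kusuoka and Zhou \cite{KZ}, and their uniqueness was proved by Barlow, Bass, Kumagai and Teplyaev \cite{BBKT}. Cao and Qiu \cite{CQ1} extended the construction to unconstrained Sierpinski carpets ($\USC$'s), whose cells need not lie on a grid. In \cite{CQ2} they proved the two theorems below, of which this paper gives simpler proofs. The right and left sides of the unit square are denoted by $L_2$ and $L_4$.

\begin{thm}\label{thm1}
Every $\USC$ carries exactly one self-similar $D_4$-symmetric resistance form whose resistance metric $R$ is jointly continuous and satisfies $R(L_2,L_4)=1$.
\end{thm}

As in \cite{CQ2}, existence is the main result of \cite{CQ1}, and what has to be proved is uniqueness. Our proof of uniqueness uses no estimate from either paper.

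In the second theorem all carpets have the same contraction ratio $1/k$ and the same number $N$ of maps, and $\rightarrowtail$ is uniform convergence on varying spaces (see Section \ref{sec7}).

\begin{thm}\label{thm2}
Let $K_n\to K$ be $\USC$'s converging in the Hausdorff metric, with resistance metrics $R_n$ and $R$ given by Theorem \ref{thm1}. Then $R_n\rightarrowtail R$ exactly when the geodesic metrics of the $K_n$ are equicontinuous. In that case the associated diffusions converge in law.
\end{thm}

The proof of Theorem \ref{thm1} in \cite{CQ2} starts with a two-sided Besov trace theorem on the cell boundaries. This gives resistance estimates, then sub-Gaussian heat kernel estimates through \cite{Ki2}, and then a Besov description of the energy through \cite{GHL}. We replace this chain by a direct proof that
\begin{equation}\label{eqn11}
\mcE(f)\asymp \sup_{m\geq 0}\ r^{-m}\sum_{m\text{-cells }A}(\osc_A f)^2,
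\end{equation}
where $r$ is the renormalization factor and the constants depend only on $k$. A telescoping sum along one row of cells gives $r\geq 2/k$ and also bounds the resistance diameter, which is one half of \eqref{eqn11}. A geometric series then produces a single function $u$ equal to $x_1$ on the boundary of the square. Composing Lipschitz functions with $u$ and its reflection extends any Lipschitz data from the cell boundaries, however the cells are offset, and this gives the other half. The only outside input is the approximation of a resistance form by finite networks.

For Theorem \ref{thm2}, the difficulty is to show that a limit form is self-similar. In \cite{CQ2} this is done with heat kernel estimates, uniform domains and a theorem of Murugan \cite{Mu} on energy measures. We use instead that the defect of self-similarity does not change when $f$ is replaced by $|f-a|$. Repeating this substitution makes $f$ small, and small Lipschitz boundary data have extensions of small energy.

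Several ideas are borrowed. The subtraction of one form from another in Section \ref{sec6} is that of \cite{BBKT}, also used in \cite{CQ2}. Functions with linear boundary values come from \cite{CQ1}, where the idea is traced to \cite{HK}. The bounds $2/k\leq r\leq N/k^2$, the derivation of the upper one, and the plan of bounding the diameter through a corner-to-corner resistance are from \cite[Section 4.2]{CQ2}; see also \cite{CQW}. Our telescoping sum is a relative of the folding maps of \cite{BBKT}, and comparisons with discrete energies go back to \cite{KZ}. Sawtooth compositions are a familiar way to tell local from non-local energies. Two recent papers prove other uniqueness theorems on the standard carpet: Yang \cite{Y} treats $p$-energies, and Cao, Chen and Qiu \cite{CCQ} drop the rotation symmetry while assuming heat kernel estimates.

The paper is arranged as follows. Sections \ref{sec2} and \ref{sec3} collect the facts we need about carpets and resistance forms. Section \ref{sec4} contains the extension theorem and Section \ref{sec5} the proof of \eqref{eqn11}. Theorem \ref{thm1} follows in Section \ref{sec6}, and Theorem \ref{thm2} in Section \ref{sec7}.

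\section{The geometry of the carpets}\label{sec2}
Let $\square=[0,1]^2$, with bottom, right, top and left sides $L_1,L_2,L_3,L_4$, and put $q_1=(0,0)$, $q_2=(1,0)$. The isometry group $\msG$ of $\square$ contains the reflections
\[
\Gamma_h(x)=(1-x_1,x_2),\qquad \Gamma_v(x)=(x_1,1-x_2),\qquad \Gamma_d(x)=(x_2,x_1).
\]

\begin{definition}[\cite{CQ1}]\label{def21}
Let $k\geq3$ and $4(k-1)\leq N\leq k^2-1$ be integers, and let $\Psi_i(x)=x/k+c_i$, $1\leq i\leq N$. Suppose that the squares $\Psi_i\square$ have disjoint interiors, and that their union is a connected $\msG$-invariant subset of $\square$ containing $L_1$. The non-empty compact set $K$ with $K=\bigcup_i\Psi_iK$ is called a $\USC$.
\end{definition}

\noindent\textbf{Basic settings and notations.}

(a). The letter $C$ denotes positive constants that depend only on $k$.

(b). For a word $w\in W_m=\{1,\dots,N\}^m$, put $\Psi_w=\Psi_{w_1}\circ\dots\circ\Psi_{w_m}$ and call $\Psi_wK$ an \emph{$m$-cell}. The set $K$ is $\msG$-invariant and contains $\partial\square$. Distinct $m$-cells meet only in their \emph{boundaries} $\Psi_w\partial\square$. The union of these boundaries is denoted by $\partial_mK$. Note that $\partial\square\subset\partial_1K\subset\partial_2K\subset\cdots$, and that $\partial_1K$ is connected.

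(c). Each side of $\square$ is lined by a row of $k^m$ squares $\Psi_w\square$, $w\in W_m$. Let $B_m\subset W_m$ be the bottom row. We number the maps so that $\Psi_j(x)=(x+(j-1,0))/k$ for $1\leq j\leq k$.

(d). The \emph{geodesic metric} $d_G(x,y)$ is the infimum of the lengths of curves in $K$ from $x$ to $y$. If $x,y$ lie on the boundary of one cell, then $d_G(x,y)\leq 2|x-y|$.

(e). For $f\in C(K)$, put $\osc_Af=\sup_Af-\inf_Af$ and
\[
V_m(f)=\sum_{w\in W_m}(\osc_{\Psi_wK}f)^2 .
\]

\smallskip
For $w\in W_m$ we define a neighborhood of $\Psi_wK$ by
\[
\mcN_w=\{v\in W_m: d_G(\Psi_vK,\Psi_wK)<k^{-m}\},\qquad U_w=\bigcup_{v\in\mcN_w}\Psi_vK .
\]

\begin{lemma}\label{lemma22}
The set $U_w$ has Euclidean diameter at most $8k^{-m}$. It consists of at most $25$ cells, any two of which are joined by a chain of successively intersecting cells from $\mcN_w$. Moreover,
\begin{equation}\label{eqn21}
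\sum_{w\in W_m}(\osc_{U_w}f)^2\leq 25^2\,V_m(f)\quad\text{for } f\in C(K).
\end{equation}
\end{lemma}
\begin{proof}
The squares $\Psi_v\square$, $v\in\mcN_w$, have disjoint interiors and lie in a square of side $5k^{-m}$. A curve of length less than $k^{-m}$ starting in $\Psi_wK$ meets only cells from $\mcN_w$, which gives the chains. Hence $\osc_{U_w}f\leq\sum_{v\in\mcN_w}\osc_{\Psi_vK}f$. The relation $v\in\mcN_w$ is symmetric, so \eqref{eqn21} follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Preliminaries on resistance forms}\label{sec3}
A \emph{resistance form} on $K$ is a non-negative quadratic form $\mcE$ on a linear space $\mcF$ of functions $K\to\R$ containing the constants, with the following properties. It vanishes exactly on the constants, and $\mcF/\R$ is complete under $\|f\|:=\mcE(f)^{1/2}$. Every function on a finite subset of $K$ extends to an element of $\mcF$. The \emph{resistance metric}
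\[
R(x,y)=\sup\{|f(x)-f(y)|^2: f\in\mcF,\ \|f\|\leq1\}
\]
is finite. Finally, if $f\in\mcF$, then $(f\vee0)\wedge1$ lies in $\mcF$ and has energy at most $\mcE(f)$ (the Markov property). For disjoint sets $A,B$ one defines
\[
R(A,B)^{-1}=\inf\{\mcE(f):f\in\mcF,\ f|_A=0,\ f|_B=1\}.
\]

We always assume that $R$ is jointly continuous. Then $\mcF\subset C(K)$, and we set $\mcE=\infty$ on $C(K)\setminus\mcF$. By \cite[Section 2.3]{Ki1}, $\mcE$ is on $C(K)$ the supremum of a family of finite sums $\sum c_{xy}(f(x)-f(y))^2$ with $c_{xy}\geq0$. This has two immediate consequences.

\smallskip
\noindent(F1). $\mcE$ is lower semicontinuous under uniform convergence.

\noindent(F2). If $|g(x)-g(y)|\leq\sum_j|f_j(x)-f_j(y)|$ for all $x,y$ and finitely many $f_j$, then $\|g\|\leq\sum_j\|f_j\|$.

\begin{definition}\label{def31}
A resistance form on $K$ with jointly continuous $R$ is \emph{$D_4$-symmetric} if $\mcE(f\circ\Gamma)=\mcE(f)$ for all $\Gamma\in\msG$ and $f\in C(K)$. It is \emph{self-similar} with factor $r>0$ if
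\begin{equation}\label{eqn31}
\mcE(f)=r^{-1}\sum_{i=1}^N\mcE(f\circ\Psi_i)\quad\text{for all }f\in C(K).
\end{equation}
We call it \emph{standard} if it has both properties and $R(L_2,L_4)=1$.
\end{definition}

Since infinite values are allowed, \eqref{eqn31} includes the condition that $f\in\mcF$ if and only if all $f\circ\Psi_i\in\mcF$. So the standard forms are exactly those of Theorem \ref{thm1}.

\smallskip
\noindent\textbf{Remark.} By \cite[Theorems 1, 3.4 and 5.2]{CQ1}, every $\USC$ carries a regular, self-similar, $D_4$-symmetric Dirichlet form with $\mcF\subset C(K)$ and $|f(x)-f(y)|^2\leq c|x-y|^\theta\mcE(f)$ for some $c,\theta>0$. A multiple of it is standard. This is the existence part of Theorem \ref{thm1}.

\smallskip
We express locality in a way that is linear in the form.

\begin{lemma}\label{lemma32}
If $\mcE$ is standard, then $\mcE(|f|)=\mcE(f)$ for all $f\in C(K)$.
\end{lemma}
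\begin{proof}
By (F2), $\mcE(|f|)\leq\mcE(f)$. The function $f_\varepsilon=\sgn(f)(|f|-\varepsilon)^+$ does not change sign on any $m$-cell if $m$ is large. So \eqref{eqn31}, iterated $m$ times, and (F2) give $\mcE(f_\varepsilon)=\mcE(|f_\varepsilon|)\leq\mcE(|f|)$. Let $\varepsilon\downarrow0$ and use (F1).
\end{proof}

\begin{lemma}\label{lemma33}
Let $(\mcE,\mcF)$ be standard with factor $r$, and let $Q$ be a quadratic form on $\mcF$ with $a\mcE\leq Q\leq b\mcE$ for some $a,b>0$. Suppose that, on $\mcF$, the form $Q$ is $\msG$-invariant and satisfies \eqref{eqn31} and $Q(|f|)=Q(f)$. Then a positive multiple of $Q$ is standard.
\end{lemma}
\begin{proof}
As $Q^{1/2}$ is a seminorm and $f^+=(f+|f|)/2$, we have $Q(f^+)\leq Q(f)$. The Markov property follows, because $(f\vee0)\wedge1=1-(1-f^+)^+$. Comparability with $\mcE$ gives the other axioms and the continuity of the resistance metric. It also shows that the resistance between $L_2$ and $L_4$ is positive and finite.
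\end{proof}

\section{An extension theorem}\label{sec4}
\noindent\textbf{Basic setting in Sections \ref{sec4} and \ref{sec5}.} We fix a $\USC$ $K$ and a standard form $(\mcE,\mcF)$ with factor $r$. Let $h$ minimize the energy subject to $h|_{L_4}=0$ and $h|_{L_2}=1$. It exists and is unique by projection in the Hilbert space $\{f\in\mcF:f(q_1)=0\}$. Hence $\|h\|=1$, $0\leq h\leq1$ and $h\circ\Gamma_v=h$.

\begin{theorem}\label{thm41}
(a). $2/k\leq r\leq N/k^2\leq 1-k^{-2}$.

(b). Let $\phi:\partial_mK\to\R$ be such that $\phi\circ\Psi_w$ is $\ell_w$-Lipschitz on $\partial\square$ for each $w\in W_m$. Then $\phi$ has an extension $f\in\mcF$ with
\[
\mcE(f)\leq Cr^{-m}\sum_{w\in W_m}\ell_w^2,\qquad f(\Psi_wK)\subset\phi(\Psi_w\partial\square)\quad\text{for all }w\in W_m.
\]
\end{theorem}

\subsection{A telescoping sum}

\begin{lemma}\label{lemma42}
For $f\in\mcF$ and $m\geq0$,
\[
\min_{0\leq t\leq k^{-m}}\big(f(1,t)-f(0,t)\big)\leq\sum_{w\in B_m}\|f\circ\Psi_w\|.
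\]
\end{lemma}
\begin{proof}
Let $a$ be the left side; we may assume $a>0$. Put $F=\sum_{w\in B_m}f\circ\Psi_w$. The right side of each cell in the row is the left side of the next, so
\[
F(1,t)-F(0,t)=f(1,k^{-m}t)-f(0,k^{-m}t)\geq a\quad\text{for }0\leq t\leq1.
\]
Thus $G=\frac12(F-F\circ\Gamma_h)$ is at least $a/2$ on $L_2$ and at most $-a/2$ on $L_4$. Truncating $G/a+\frac12$ to $[0,1]$ and using $R(L_2,L_4)=1$, we get $a\leq\|G\|\leq\|F\|$.
\end{proof}

Taking $f=h$ and $m=1$ gives $\sum_{j=1}^k\mcE(h\circ\Psi_j)\geq1/k$ by the Cauchy--Schwarz inequality. The top row contributes the same amount, since $h\circ\Gamma_v=h$. So \eqref{eqn31} yields
\begin{equation}\label{eqn41}
r=r\,\mcE(h)\geq 2/k.
\end{equation}

\subsection{A coordinate function}

\begin{lemma}\label{lemma43}
There is $u\in\mcF$ with $\|u\|\leq C$ and $u(x)=x_1$ for all $x\in\partial\square$.
\end{lemma}
\begin{proof}
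Let $\mcF_0$ consist of the functions in $\mcF$ that vanish on $L_2\cup L_3\cup L_4$. For $f\in\mcF_0$, define $Tf\in\mcF_0$ by $(Tf)\circ\Psi_j=f/k$ for $j\leq k$ and $(Tf)\circ\Psi_j=0$ for $j>k$. Then $\|Tf\|_\infty=\|f\|_\infty/k$ and, by \eqref{eqn41},
\[
\mcE(Tf)=(kr)^{-1}\mcE(f)\leq\tfrac12\mcE(f).
\]

The function $\chi(x)=h(1-x_2,x_1)$ equals $1$ on $L_1$ and $0$ on $L_3$, and $\chi(0,t)=\chi(1,t)$ for all $t$. Define $g$ by
\[
g\circ\Psi_j=\chi\cdot\Big(\frac{j-1+h}{k}-h\circ\Psi_j\Big)\quad(j\leq k),\qquad g\circ\Psi_j=0\quad(j>k).
\]
The definitions agree on the vertical sides shared by cells of the bottom row, and they give $0$ on the line $x_2=1/k$ and on $L_2\cup L_4$. Both factors of the product are bounded by $1$, so (F2) gives $\|g\circ\Psi_j\|\leq2+r^{1/2}$. Hence $g\in\mcF_0$, and $\|g\|\leq C$ by \eqref{eqn31} and \eqref{eqn41}.

The series $G=\sum_{m\geq0}T^mg$ converges uniformly. By (F1), $G\in\mcF_0$ and $\|G\|\leq C$. Since $G=g+TG$, on $L_1$ we have
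\[
(h+G)\circ\Psi_j=\frac{j-1+(h+G)}{k}\quad\text{for }1\leq j\leq k.
\]
The function $x_1$ satisfies the same equations. So the maximum $M$ of $|h+G-x_1|$ on $L_1$ satisfies $M=M/k$, that is, $M=0$. Now take $u=h+G+G\circ\Gamma_v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm41}}
(a). In view of \eqref{eqn41}, it remains to show $r\leq N/k^2$. Let $e$ be the infimum of $\mcE(f)$ over all $f$ equal to $x_1$ on $\partial\square$. Then $1\leq e<\infty$ by the normalization and Lemma \ref{lemma43}. Given such an $f$, define $f'\circ\Psi_i=f/k+(c_i)_1$. The pieces agree with $x_1$ on $\partial_1K$, so $f'$ is well defined and is again such a function. As $\mcE(f')=Nr^{-1}k^{-2}\mcE(f)$, we get $e\leq Nr^{-1}k^{-2}e$.

(b). Extend $\phi\circ\Psi_w$ from $\partial\square$ to an $\ell_w$-Lipschitz function $\phi_w$ on $\R^2$ with the same range, by McShane's formula and truncation. Define
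\[
f\circ\Psi_w=\phi_w(u,\,u\circ\Gamma_d)\quad\text{for }w\in W_m.
\]
The map $(u,u\circ\Gamma_d)$ is the identity on $\partial\square$, so $f$ is well defined and extends $\phi$. By (F2), $\|f\circ\Psi_w\|\leq2\ell_w\|u\|$, and \eqref{eqn31} gives the energy bound. \qed

\section{An estimate of the energy}\label{sec5}
This section proves the following precise form of \eqref{eqn11}.

\begin{theorem}\label{thm51}
There is $C_0\geq1$, depending only on $k$, such that for all $f\in C(K)$,
\begin{equation}\label{eqn51}
C_0^{-1}\sup_{m\geq0}r^{-m}V_m(f)\leq\mcE(f)\leq C_0\liminf_{m\to\infty}r^{-m}V_m(f).
\end{equation}
\end{theorem}

Each inequality rests on one lemma.

\begin{lemma}\label{lemma52}
$R(x,y)\leq C$ for all $x,y\in K$.
\end{lemma}
\begin{proof}
We work with the continuous metric $\delta=R^{1/2}$, and put $\rho=\delta(q_1,q_2)$. By \eqref{eqn31},
\begin{equation}\label{eqn52}
\delta(\Psi_wx,\Psi_wy)\leq r^{m/2}\delta(x,y)\quad\text{for }w\in W_m,
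\end{equation}
and $\sum_mr^{m/2}\leq C$ by Theorem \ref{thm41} (a).

Following its base-$k$ expansion, we reach any point of $L_1$ from $q_1$ by crossing at most $k-1$ bottom sides of $m$-cells for each $m\geq1$. So $L_1$ has $\delta$-diameter at most $C\rho$. The same then holds for $\partial\square$, by symmetry, and for $\partial_1K$, which is a connected union of $N$ images of $\partial\square$. Any $x\in K$ is the limit of points $x^{(m)}=\Psi_{w_1\cdots w_m}q_1$, where
\begin{equation}\label{eqn53}
x^{(0)}=q_1,\qquad x^{(m)},x^{(m+1)}\in\Psi_{w_1\cdots w_m}\partial_1K .
\end{equation}
Summing \eqref{eqn52} along this sequence shows that $K$ has $\delta$-diameter at most $C_1\rho$, with $C_1$ depending only on $k$.

Choose $m$, depending only on $k$, with $2C_1r^{m/2}\leq\frac12$, and let $\|f\|\leq1$. Lemma \ref{lemma42} gives $t\in[0,k^{-m}]$ with $f(1,t)-f(0,t)\leq k^m$. The points $(0,t)$ and $q_1$ lie in one $m$-cell, and so do $(1,t)$ and $q_2$. Therefore
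\[
f(q_2)-f(q_1)\leq k^m+2C_1r^{m/2}\rho\leq k^m+\rho/2 .
\]
Taking the supremum over $f$, we obtain $\rho\leq2k^m$.
\end{proof}

\begin{lemma}\label{lemma53}
For $f\in C(K)$ and $m\geq0$ there is $f_m\in\mcF$, Lipschitz on the boundary of each $m$-cell, such that
\[
\mcE(f_m)\leq Cr^{-m}V_m(f),\qquad\|f_m-f\|_\infty\leq\sup_{|x-y|\leq8k^{-m}}|f(x)-f(y)|.
\]
\end{lemma}
\begin{proof}
Adding a constant, we may assume $f\geq0$. With the convention $d_G(x,\emptyset)=\infty$, put
\[
\phi(x)=\int_0^\infty\big(1-k^md_G(x,\{f>t\})\big)^+dt .
\]
Let $w\in W_m$. On $\Psi_wK$, the integrand is identically $1$ for $t<\min_{U_w}f$ and identically $0$ for $t\geq\max_{U_w}f$. For every $t$ it is $2k^m$-Lipschitz on $\Psi_w\partial\square$. Hence on $\Psi_w\partial\square$ the values of $\phi$ lie between $\min_{U_w}f$ and $\max_{U_w}f$, and $\phi\circ\Psi_w$ is Lipschitz on $\partial\square$ with constant $2\osc_{U_w}f$.

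Let $f_m$ be the extension of $\phi|_{\partial_mK}$ given by Theorem \ref{thm41} (b). Then $|f_m-f|\leq\osc_{U_w}f$ on $\Psi_wK$, and both estimates follow from Lemma \ref{lemma22}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm51}]
By Lemma \ref{lemma52} and \eqref{eqn31},
\[
V_m(f)\leq C\sum_{w\in W_m}\mcE(f\circ\Psi_w)=Cr^m\mcE(f).
\]
The second inequality follows from Lemma \ref{lemma53} and (F1), since $f_m\to f$ uniformly.
\end{proof}

\section{Uniqueness}\label{sec6}

\begin{lemma}\label{lemma61}
Let $\mcE,\mcE':C(K)\to[0,\infty]$ satisfy \eqref{eqn51} with factors $r$ and $r'$ respectively. If each is finite on some non-constant function, then $r=r'$ and $C_0^{-2}\mcE\leq\mcE'\leq C_0^2\mcE$.
\end{lemma}
\begin{proof}
Suppose $r<r'$, and let $f$ be non-constant with $\mcE(f)<\infty$. Then $(r')^{-m}V_m(f)\leq C_0(r/r')^m\mcE(f)\to0$. So $\mcE'(f)=0$, and hence $V_0(f)=0$, a contradiction. By symmetry $r=r'$, and the comparison is read off from \eqref{eqn51}.
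\end{proof}

We finish with the subtraction argument of \cite{BBKT}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mcE$ and $\mcE'$ be standard forms on $K$. By Theorem \ref{thm51} and Lemma \ref{lemma61}, they have the same domain and the same factor. The infimum $\lambda$ and the supremum $\Lambda$ of $\mcE'(f)/\mcE(f)$ over non-constant $f\in\mcF$ are positive and finite.

For $0<t<\lambda$, Lemmas \ref{lemma32} and \ref{lemma33} show that $c(\mcE'-t\mcE)$ is standard for some $c>0$. Comparing this form with $\mcE$ by Lemma \ref{lemma61}, we get $c(\lambda-t)\geq C_0^{-2}$ and $c(\Lambda-t)\leq C_0^2$. Thus
\[
\Lambda-t\leq C_0^4(\lambda-t).
\]
Letting $t\uparrow\lambda$ gives $\Lambda=\lambda$. So $\mcE'=\lambda\mcE$, and the normalization forces $\lambda=1$.
\end{proof}

\section{Weak convergence: moving the cells}\label{sec7}
\noindent\textbf{Basic setting in Section \ref{sec7}.} Let $K_n\to K$ be $\USC$'s with the same $k,N$, converging in the Hausdorff metric. Let $\mcE_n$ and $\mcE$ be their standard forms. Objects attached to $K_n$ carry the index $n$, as in $\Psi_{n,i}$, $r_n$, $R_n$, $d_{G,n}$, $V_{n,m}$. Let $X^{(n)}$ and $X$ be the diffusions determined by the forms and the normalized Hausdorff measures $\mu_n$ and $\mu$.

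For $f_n\in C(K_n)$ and $f\in C(K)$, we write $f_n\rightarrowtail f$ if $f_n(x_n)\to f(x)$ whenever $K_n\ni x_n\to x$. The same notation is used on $K_n\times K_n$. If $\tilde f\in C(\square)$ extends $f$, then by compactness $f_n\rightarrowtail f$ means that $\sup_{K_n}|f_n-\tilde f|\to0$. By Tietze's theorem, it also means that the $f_n$ have extensions converging to $\tilde f$ in $C(\square)$. As in the Arzel\`a--Ascoli theorem, a uniformly bounded equicontinuous sequence has a subsequence converging in this sense \cite[Section 2.1]{C}.

Metrics $\delta_n$ on $K_n$ are equicontinuous, as functions on $K_n\times K_n$, exactly when $\sup\{\delta_n(x,y):n\geq1,\ |x-y|\leq\eta\}\to0$ as $\eta\downarrow0$. We can now restate Theorem \ref{thm2}.

\begin{theorem}\label{thm71}
The following are equivalent.

(i). $R_n\rightarrowtail R$.

(ii). The metrics $d_{G,n}$, $n\geq1$, are equicontinuous.

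\noindent If they hold and $K_n\ni x_n\to x$, then the law of $X^{(n)}$ started at $x_n$ converges weakly to that of $X$ started at $x$, in the Skorohod space $D(\R_+,\square)$.
\end{theorem}

\subsection{Geometric preparations}
We first recover the metric estimate of \cite[Theorem 5.2]{CQ2}.

\begin{lemma}\label{lemma72}
With $\theta=-\log r/\log k$, we have $C^{-1}d_G^{\,\theta}\leq R\leq Cd_G^{\,\theta}$ on $K\times K$.
\end{lemma}
\begin{proof}
The set $\partial_1K$ is a connected union of segments of total length at most $4N/k$. Joining the points \eqref{eqn53} shows that $K$ has $d_G$-diameter at most $C$. So an $m$-cell has $d_G$-diameter at most $Ck^{-m}$. By Lemma \ref{lemma52} and \eqref{eqn52}, its $R$-diameter is at most $Cr^m$.

Let $w\in W_m$ and $x\in\Psi_wK$. If $y\in U_w$, then Lemma \ref{lemma22} gives $d_G(x,y)\leq Ck^{-m}$ and $R(x,y)\leq Cr^m$. If $y\notin U_w$, then $d_G(x,y)\geq k^{-m}$. In this case apply Theorem \ref{thm41} (b) to $\phi=(1-k^md_G(\cdot,\Psi_wK))^+$, with $\ell_v=2$ for $v\in\mcN_w$ and $\ell_v=0$ otherwise. The extension is $1$ at $x$ and $0$ at $y$, and has energy at most $Cr^{-m}$. So $R(x,y)\geq C^{-1}r^m$.

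Given $x\neq y$, follow a nested sequence of cells containing $x$ to the first level $m\geq1$ at which $y\notin U_w$. The estimates at levels $m-1$ and $m$ give $d_G(x,y)\asymp k^{-m}$ and $R(x,y)\asymp r^m=k^{-m\theta}$.
\end{proof}

\begin{lemma}\label{lemma73}
Every subsequence has a further subsequence along which, after renumbering the maps, $\Psi_{n,i}\to\Psi_i$ for all $i$.
\end{lemma}
\begin{proof}
Pass to a subsequence with $c_{n,i}\to c_i'$, and put $\Psi_i'(x)=x/k+c_i'$. The squares $\Psi_i'\square$ have disjoint interiors. The coding maps
\[
\pi_n(\omega)=\sum_{m\geq1}k^{1-m}c_{n,\omega_m},\qquad \omega\in\{1,\dots,N\}^{\mathbb N},
\]
have images $K_n$ and converge uniformly. Hence $K=\bigcup_i\Psi_i'K$.

The set $K\setminus\partial\square$ is dense in $K$, as it contains all points $\Psi_w(1/k,1/k)$. So for $I\subsetneq\{1,\dots,N\}$, the closure of $K\setminus\bigcup_{i\in I}\Psi_i'K$ is $\bigcup_{i\notin I}\Psi_i'K$. The lexicographically least point of this set is the least of the $c_i'$ with $i\notin I$. Starting from $I=\emptyset$, this recovers the $c_i'$ from $K$ one at a time. The same procedure recovers the $c_i$, so $\{c_i'\}=\{c_i\}$.
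\end{proof}

\subsection{Forms carried by the cell boundaries}
The next lemma concerns only the fixed carpet $K$. It takes the place of the energy measure argument in \cite{CQ2}.

\begin{lemma}\label{lemma74}
Let $D$ be a quadratic form on $\mcF$ with $0\leq D\leq b\mcE$ for some $b>0$. Suppose that $D(|f|)=D(f)$ for all $f\in\mcF$, and that $D(f)=0$ whenever $f|_{\partial_1K}=0$. Then $D=0$.
\end{lemma}
\begin{proof}
Since $D^{1/2}$ is a seminorm, $D(f)$ depends only on $f|_{\partial_1K}$ and is unchanged by adding constants.

Suppose first that $f\in\mcF$ and that each $f\circ\Psi_i$ is $\ell$-Lipschitz on $\partial\square$, where $\ell\geq1$. Replace $f$ by $|f-a|$, with $a$ the midpoint of its range. This preserves $D(f)$ and the Lipschitz bounds, and the new function takes values in $[0,\frac12\osc_Kf]$. Given $m\geq1$, finitely many such steps produce $g\in\mcF$ with the same Lipschitz bounds, with $D(g)=D(f)$, and with $0\leq g\leq k^{-m}$. Define $\phi$ on $K$ by
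\[
\phi(\Psi_ix)=\max_{y\in\partial\square}\big(g(\Psi_iy)-\ell|x-y|\big)^+ .
\]
It agrees with $g$ on $\partial_1K$, so it is well defined. For $w\in W_m$, the function $\phi\circ\Psi_i\circ\Psi_w$ is $\ell k^{-m}$-Lipschitz. It vanishes unless $\Psi_w\square$ is one of the at most $4k^m$ squares lining $\partial\square$. Theorem \ref{thm41} (b) at level $m+1$ therefore gives $g'\in\mcF$ with $g'=g$ on $\partial_1K$ and
\[
\mcE(g')\leq Cr^{-m-1}\cdot4Nk^m\cdot\ell^2k^{-2m}\leq C\ell^22^{-m},
\]
where we used $kr\geq2$. So $D(f)=D(g')\leq bC\ell^22^{-m}$ for every $m$, and $D(f)=0$.

Now let $f\in\mcF$ be arbitrary. The functions $f_m$, $m\geq1$, of Lemma \ref{lemma53} are Lipschitz on each $\Psi_i\partial\square$, so $D(f_m)=0$. They converge uniformly to $f$, and their energies are bounded by Theorem \ref{thm51}. Hence they converge weakly to $f$ in $\mcF/\R$. The kernel of $D$ is a closed subspace, so it is weakly closed and contains $f$.
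\end{proof}

\subsection{Proof of Theorem \ref{thm71}}
By Theorem \ref{thm41} (a), the exponents $\theta_n$ lie in a fixed compact subinterval of $(0,1)$. So by Lemma \ref{lemma72}, (ii) is equivalent to the equicontinuity of the $R_n$. In particular, (i) implies (ii).

Assume (ii). Then functions of bounded energy are equicontinuous, and so
\begin{equation}\label{eqn71}
\sup_n\big(\|f_n\|_\infty+\mcE_n(f_n)\big)<\infty\ \Longrightarrow\ \text{a subsequence of $f_n$ converges in the sense of $\rightarrowtail$}.
\end{equation}
It suffices to prove the conclusions along some subsequence of any given subsequence. By Lemma \ref{lemma73}, we may thus assume that $\Psi_{n,i}\to\Psi_i$ and $r_n\to r_\infty\in(0,1)$. Then $f_n\rightarrowtail f$ implies $f_n\circ\Psi_{n,w}\rightarrowtail f\circ\Psi_w$, and hence $V_{n,m}(f_n)\to V_m(f)$ for each $m$.

On a separable Banach space, any sequence of $[0,\infty]$-valued quadratic forms has a $\Gamma$-convergent subsequence, and the limit is a lower semicontinuous quadratic form \cite[Proposition 6.8, Theorems 8.5 and 11.10]{D}. Apply this to $f\mapsto\mcE_n(f|_{K_n})$ on $C(\square)$. By the description of $\rightarrowtail$ through extensions, the limit depends only on $f|_K$. We obtain a lower semicontinuous quadratic form $\mcE_\infty$ on $C(K)$ with two properties, both of which pass to subsequences.

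\smallskip
\noindent($\Gamma$1). If $f_n\rightarrowtail f$, then $\mcE_\infty(f)\leq\liminf_n\mcE_n(f_n)$.

\noindent($\Gamma$2). Each $f\in C(K)$ has a \emph{recovery sequence} $f_n\rightarrowtail f$ with $\mcE_n(f_n)\to\mcE_\infty(f)$.

\smallskip
\noindent These show that $\mcE_\infty$ is $\msG$-invariant. We prove in four steps that it is standard. Throughout, $\tilde f\in C(\square)$ denotes an extension of $f\in C(K)$.

\smallskip
\emph{Step 1. Convergence of capacities.} For $n\leq\infty$, let $\Cp_n(A,B)$ be the infimum of $\mcE_n(f)$ over continuous $f$ with $f|_A=0$ and $f|_B=1$. If compact sets $A_n,B_n\subset K_n$ converge to disjoint sets $A,B\subset K$, then
\begin{equation}\label{eqn72}
\Cp_n(A_n,B_n)\to\Cp_\infty(A,B).
\end{equation}
Indeed, near-minimizers can be taken with values in $[0,1]$. So \eqref{eqn71} and ($\Gamma$1) show that the lower limit is at least $\Cp_\infty(A,B)$. Conversely, let $f|_A=0$ and $f|_B=1$, and let $f_n$ be a recovery sequence for $f$. Then $f_n\leq\varepsilon_n$ on $A_n$ and $f_n\geq1-\varepsilon_n$ on $B_n$, with $\varepsilon_n\to0$. Truncation gives $\Cp_n(A_n,B_n)\leq(1-2\varepsilon_n)^{-2}\mcE_n(f_n)$, which proves \eqref{eqn72}. In particular $\Cp_\infty(L_2,L_4)=1$, so $\mcE_\infty$ is finite on some non-constant function.

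\smallskip
\emph{Step 2. $\mcE_\infty$ is comparable to $\mcE$, and $r_\infty=r$.} By Lemma \ref{lemma61}, it is enough to check \eqref{eqn51} for $\mcE_\infty$ and $r_\infty$, enlarging $C_0$ if necessary. The first inequality passes to the limit along a recovery sequence. For the second, fix $m$, apply Lemma \ref{lemma53} on $K_n$ to $\tilde f|_{K_n}$, and let $n\to\infty$ using \eqref{eqn71} and ($\Gamma$1). This gives $g_m\in C(K)$ with
\[
\mcE_\infty(g_m)\leq Cr_\infty^{-m}V_m(f),\qquad\|g_m-f\|_\infty\leq\sup_{|x-y|\leq8k^{-m}}|\tilde f(x)-\tilde f(y)|.
\]
Now let $m\to\infty$ and use lower semicontinuity.

\smallskip
\emph{Step 3. $\mcE_\infty(|f|)=\mcE_\infty(f)$.} Taking absolute values in a recovery sequence for $f$ gives $\mcE_\infty(|f|)\leq\mcE_\infty(f)$. Conversely, let $g_n$ be a recovery sequence for $|f|$, and put $\varepsilon_n=\sup_{K_n}\big|g_n-|\tilde f|\big|$. Since $(g_n-\varepsilon_n)^+\leq|\tilde f|$, the functions $f_n=\sgn(\tilde f)(g_n-\varepsilon_n)^+$ are continuous, and $f_n\rightarrowtail f$. By Lemma \ref{lemma32} and (F2), $\mcE_n(f_n)=\mcE_n(|f_n|)\leq\mcE_n(g_n)$. Apply ($\Gamma$1).

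\smallskip
\emph{Step 4. $\mcE_\infty$ is self-similar.} For $f\in\mcF$ put
\[
D(f)=\mcE_\infty(f)-r^{-1}\sum_{i=1}^N\mcE_\infty(f\circ\Psi_i).
\]
Applying \eqref{eqn31} to a recovery sequence for $f$, and ($\Gamma$1) to each term, gives $D\geq0$. By Steps 2 and 3, $D\leq C\mcE$ and $D(|f|)=D(f)$.

Let $f|_{\partial_1K}=0$. As in \cite[Lemma 7.8]{CQ2}, take recovery sequences $g_{n,i}$ for the $f\circ\Psi_i$, and note that $\varepsilon_n=\max_i\sup_{\partial\square}|g_{n,i}|\to0$. The functions $\sgn(g_{n,i})(|g_{n,i}|-\varepsilon_n)^+$ vanish on $\partial\square$. Placed on the cells $\Psi_{n,i}K_n$, they therefore form a function $f_n\in C(K_n)$. We have $f_n\rightarrowtail f$ and $\mcE_n(f_n)\leq r_n^{-1}\sum_i\mcE_n(g_{n,i})$, so ($\Gamma$1) gives $D(f)\leq0$. By Lemma \ref{lemma74}, $D=0$.

\smallskip
Lemma \ref{lemma33} and the equality $\Cp_\infty(L_2,L_4)=1$ now show that $\mcE_\infty$ is standard. By Theorem \ref{thm1}, $\mcE_\infty=\mcE$. Let $x_n\to x$ and $y_n\to y$, with $x_n,y_n\in K_n$. Then $R_n(x_n,y_n)\to R(x,y)$, by \eqref{eqn72} if $x\neq y$ and by equicontinuity if $x=y$. This proves (i).

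For the diffusions we use the compact case of a general theorem of Croydon \cite[Theorems 7.1 and 7.2]{Cr}. Consider compact resistance metric spaces, each with a finite measure of full support, a root, and a continuous map into $\R^2$. If they converge to another such space in the spatial Gromov--Hausdorff--Prohorov topology, then the images of the associated processes, started at the roots, converge weakly in $D(\R_+,\R^2)$.

We apply this to $(K_n,R_n,\mu_n,x_n)$ and the inclusion maps. Let $\pi_n,\pi$ be the coding maps, and put $\varepsilon_n=\|\pi_n-\pi\|_\infty+|x_n-x|$, which tends to $0$. The set
\[
\mathcal C_n=\{(y,z)\in K_n\times K:|y-z|\leq\varepsilon_n\}
\]
is a correspondence containing $(x_n,x)$. By (i), its distortion with respect to $R_n$ and $R$ tends to $0$. The image of the uniform Bernoulli measure under $(\pi_n,\pi)$ is a coupling of $\mu_n$ and $\mu$ carried by $\mathcal C_n$. These facts give the required convergence of spaces. All paths stay in $\square$, so the laws converge in $D(\R_+,\square)$. \qed

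\end{document}
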